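\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Strictly convex reduced bodies have constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex body in $\RR^d$ is \emph{reduced} if every convex body properly contained in it has smaller minimal width. Up to scaling, these are the convex Kakeya sets that are minimal under inclusion. Must a strictly convex reduced body have constant width? This question goes back to Heil, and Dekster answered it in the plane in 1986.

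We prove that the answer is yes in every dimension. In fact, if a reduced body has minimal width $\Delta$ and diameter $D$, then line segments cover at least a proportion $\frac1d\left(\frac{D-\Delta}{4D}\right)^{2d}$ of its boundary. We also show that for each $d\geq 3$ the answer becomes negative if the Euclidean norm is replaced by a suitable other norm.
\end{abstract}

\section{Introduction}

By a \emph{convex body} we mean a compact convex subset of $\RR^d$ with non-empty interior, where $d\geq 2$. A convex body $K$ is \emph{Kakeya} if it contains a unit segment in each direction, that is, if $K-K$ contains the closed unit ball $\BB$. The support function of $K-K$ gives the widths of $K$, so this happens exactly when the minimal width $\Delta(K)$ is at least $1$. Pál~\cite{pal} showed in 1921 that the convex Kakeya set of least area in the plane is an equilateral triangle. To attack the same problem in higher dimensions, Heil~\cite{heil} introduced the following notion in 1978. A convex body $K$ is \emph{reduced} if $\Delta(K')<\Delta(K)$ for every convex body $K'\subsetneq K$. Thus the reduced bodies with $\Delta(K)=1$ are the inclusion-minimal convex Kakeya bodies.

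Bodies of constant width are reduced, and so are regular polygons with an odd number of sides. Reduced bodies in the plane are well understood, largely through the work of Lassak~\cite{lassak}. Much less is known in higher dimensions. For instance, Martini and Swanepoel~\cite{ms} proved that no simplex of dimension at least $3$ is reduced, and the first reduced polytope in $\RR^3$ was found only forty years after Heil's work, by González Merino, Jahn, Polyanskii and Wachsmuth~\cite{gjpw}. We refer to the surveys of Lassak and Martini~\cite{lm1,lm2} and to the book~\cite{mmo} for further results.

The familiar reduced bodies that do not have constant width have both corners and flat pieces on their boundary. Are these two features necessary? Groemer~\cite{groemer} showed that the first one is: a reduced body with a unique supporting hyperplane at each boundary point has constant width. Whether the second one is necessary is a basic problem of the theory. Recall that $K$ is \emph{strictly convex} if $\partial K$ contains no segment of positive length.

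\begin{question}[Heil \cite{heil}; see also \cite{lm1}]\label{q_heil}
Does every strictly convex reduced body in $\RR^d$ have constant width?
\end{question}

Dekster~\cite{dekster} gave a positive answer for $d=2$. To the best of our knowledge, the question has remained open for every $d\geq 3$. Our first result settles it.

\begin{theorem}\label{t_heil}
For every $d\geq 2$, every strictly convex reduced body in $\RR^d$ has constant width.
\end{theorem}

The assumption of strict convexity can be weakened considerably. Write $\mu$ for surface area, that is, $(d-1)$-dimensional Hausdorff measure. Let $\sigma(K)$ be the surface area of the set of boundary points of $K$ which are not extreme. These are the points lying in the relative interior of a segment in $\partial K$. A body has constant width precisely when its diameter equals its minimal width, so the next result contains Theorem~\ref{t_heil}.

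\begin{theorem}\label{t_quant}
Let $K$ be a reduced body in $\RR^d$ with minimal width $\Delta$ and diameter $D$. Then
$$\frac{\sigma(K)}{\mu(\partial K)}\geq \frac1d\left(\frac{D-\Delta}{4D}\right)^{2d}.$$
In particular, if almost every boundary point of $K$ is extreme, then $K$ has constant width.
\end{theorem}

The main step is a statement about arbitrary convex bodies, for which we need some definitions. Let us call a pair $(x,u)$ with $|u|=1$ a \emph{unit double normal} of $K$ if $x,x-u\in K$ and
\begin{equation}\label{e_slab}
\langle x,u\rangle-1\leq \langle z,u\rangle\leq \langle x,u\rangle\qquad\text{for all }z\in K.
\end{equation}
We then say that $x$ is a \emph{foot}. Note that $(x-u,-u)$ is a unit double normal too. By Alexandrov's theorem, $\partial K$ has principal curvatures at $\mu$-almost every point. In general, the vanishing of these curvatures says nothing about segments, since a strictly convex body may have zero curvature almost everywhere. At the feet of unit double normals the situation is different.

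\begin{theorem}\label{t_curv}
Let $K$ be a convex body in $\RR^d$. For $\mu$-almost every foot $x$, with unit double normal $(x,u)$, the following hold.
\begin{enumerate}
\item Each principal curvature of $\partial K$ at $x$ is either $0$ or at least $1$.
\item If exactly $m$ of them are $0$, then there is an $m$-dimensional disc centred at $x$ such that $(x',u)$ is a unit double normal for every point $x'$ of the disc.
\end{enumerate}
\end{theorem}

Widths, and hence reduced bodies, can be defined with respect to any norm (see~\cite{lm2} and Section~\ref{s_norm}). It is natural to wonder whether Theorem~\ref{t_heil} holds in this generality. It does not.

\begin{theorem}\label{t_norm}
For every $d\geq 3$ there are a norm on $\RR^d$ and a strictly convex body $K$ such that, with respect to this norm, $K$ is reduced but does not have constant width.
\end{theorem}

We prove Theorem~\ref{t_curv} in Section~\ref{s_curv}, and deduce Theorems~\ref{t_heil} and~\ref{t_quant} in Section~\ref{s_width}. Section~\ref{s_norm} contains the construction for Theorem~\ref{t_norm}, and Section~\ref{s_concl} lists some remaining questions.

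Our approach has a parallel in Janzer's work~\cite{janzer} on rotating a segment inside a convex Kakeya body. He classifies the directions $v$ by the dimension of the set $I_v=\{z:z,z+v\in K\}$. The set $I_v$ has empty interior exactly when the unit segments in direction $v$ are double normals. Janzer observes that these critical directions repel each other: if the segment in direction $v$ can slide, then two spherical caps touching at $v$ contain no critical direction \cite[Lemmas~3.5 and~3.6]{janzer}. This gives a square-root separation, and as there is only a bounded amount of room to be separated in, the problematic directions must be rare \cite[Lemma~3.9]{janzer}. A similar repulsion holds for double normals with different directions, and our notion of rarity is measure rather than Baire category. What turns out to be rare is the set of feet where the boundary looks flat to second order although the double normal cannot slide.

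\section{Curvature at the feet of double normals}\label{s_curv}

\subsection{Proof outline and two observations}

Put $n=d-1$. We first show that the normals at two feet differ by at least the square root of the depth of one foot below the tangent hyperplane at the other. Letting one foot tend to the other gives the first part of Theorem~\ref{t_curv}.

For the second part, suppose first that all the curvatures vanish at a foot $x$. Then the square root of the depth is very small near $x$. On the other hand, it has a large gradient at every foot where it is non-zero. Convexity prevents it from oscillating, so most feet near $x$ must have depth zero. The harder case is when some curvatures vanish and others do not, because then the curved directions already provide the required separation. We remove these directions by restricting to feet whose normals agree in them.

The following lemma explains why double normals are relevant to reduced bodies. It is well known (see~\cite{groemer,lm1}), and we include a proof for completeness.

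\begin{lemma}\label{l_extreme}
If $K$ is reduced and $\Delta(K)=1$, then every extreme point of $K$ is a foot.
\end{lemma}
\begin{proof}
Let $x$ be extreme, and put $K_j=\conv\{z\in K:|z-x|\geq 1/j\}$. For large $j$ this is a convex body not containing $x$, and $K_j\to K$ in the Hausdorff metric. As $K$ is reduced, there is a unit vector $u_j\notin K_j-K_j$. Since $K$ is Kakeya, there are points $x_j,x_j-u_j\in K$. One of them is not in $K_j$, and replacing $u_j$ by $-u_j$ if necessary we may assume that it is $x_j$. So $x_j\to x$. Along a subsequence we have $u_j\to u$, and then $x-u\in K$.

If $u$ were an interior point of $K-K$, then we would have $u_j\in K_j-K_j$ for large $j$. Hence $u$ is a boundary point of $K-K$. As $\BB\subseteq K-K$, a hyperplane supporting $K-K$ at $u$ also supports $\BB$, so $\langle z-z',u\rangle\leq 1$ for all $z,z'\in K$. Taking $z'=x-u$, and then $z=x$, gives the two inequalities in~\eqref{e_slab}.
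\end{proof}

Next we record the repulsion between double normals. For Kakeya bodies, it is what \cite[Lemma~3.5]{janzer} says about the direction $u$ and the chord from $x'-u'$ to $x$.

\begin{lemma}\label{l_repel}
If $(x,u)$ and $(x',u')$ are unit double normals of a convex body, then
\begin{equation}\label{e_repel}
\langle x-x',u\rangle\leq \tfrac12|u-u'|^2.
\end{equation}
Consequently,
\begin{equation}\label{e_repelsym}
\langle x-x',u-u'\rangle\leq |u-u'|^2.
\end{equation}
\end{lemma}
\begin{proof}
Applying~\eqref{e_slab} to $z=x'-u'$ gives $\langle x-x',u\rangle\leq 1-\langle u,u'\rangle=\frac12|u-u'|^2$. Adding the same inequality with the two pairs exchanged gives~\eqref{e_repelsym}.
\end{proof}

We will use Alexandrov's theorem~\cite{alexandrov} in the following form (see, e.g., \cite[Theorem~13.51]{rw}). Let $\phi$ be a convex function on an open ball in $\RR^n$. Then for almost every $p$, the function $\phi$ is differentiable at $p$ and there is a positive semidefinite matrix $H(p)$ such that, as $q\to p$,
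\begin{align*}
\phi(q)&=\phi(p)+\langle\nabla\phi(p),q-p\rangle+\tfrac12\langle H(p)(q-p),q-p\rangle+o(|q-p|^2),\\
\nabla\phi(q)&=\nabla\phi(p)+H(p)(q-p)+o(|q-p|).
\end{align*}
In the second line $q$ ranges over the points where $\phi$ is differentiable. We say that $\phi$ is \emph{twice differentiable} at such a point $p$. The map $H$ is measurable, and $\nabla \phi$ is continuous on the set where it is defined. The principal curvatures of the graph of $\phi$ above $p$ are obtained from $\nabla\phi(p)$ and $H(p)$ by the usual formulae. In particular, the number of vanishing curvatures is $\dim\ker H(p)$.

\subsection{The main lemma}

In terms of graphs, Lemma~\ref{l_repel} becomes the inequality~\eqref{e_pl} below. Our main lemma says that this inequality turns infinitesimal flatness into true flatness.

\begin{lemma}\label{l_main}
Let $\phi$ be a convex function on an open ball $\Omega\subseteq\RR^n$, let $1\leq m\leq n$, and let $A\subseteq\Omega$ be a compact set of positive measure. Suppose that at every $p\in A$ the function $\phi$ is twice differentiable and $\dim\ker H(p)=m$. Suppose also that, for some $C>0$ and all $p,q\in A$,
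\begin{equation}\label{e_pl}
\phi(q)-\phi(p)-\langle\nabla\phi(p),q-p\rangle\leq C|\nabla\phi(q)-\nabla\phi(p)|^2.
\end{equation}
Then there is some $p\in A$ such that $\conv\{q\in A:\nabla\phi(q)=\nabla\phi(p)\}$ contains an $m$-dimensional disc centred at $p$.
\end{lemma}

In optimisation, \eqref{e_pl} is known as a Polyak--{\L}ojasiewicz inequality. If it holds everywhere for a smooth function, then following the gradient flow of its square root shows that the function grows quadratically away from its set of minima (see~\cite{kns}). We also work with this square root. However, we cannot follow the flow, as it may run along ridges, where we have no information.

We first show how the lemma gives the theorem.

\begin{proof}[Proof of Theorem~\ref{t_curv}]
The boundary of $K$ is covered by finitely many pieces, each of which is, after an isometry, the graph of an $L$-Lipschitz convex function $\phi$ on an open ball $\Omega\subseteq\RR^n$, with $K$ lying above it. It is enough to consider one piece. Null sets in $\Omega$ correspond to $\mu$-null sets on the graph. Write
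$$x(p)=(p,\phi(p)),\qquad u(p)=\frac{(\nabla\phi(p),-1)}{\sqrt{1+|\nabla\phi(p)|^2}}.$$
Let $E$ be the set of $p\in\Omega$ such that $\phi$ is twice differentiable at $p$ and $x(p)$ is a foot. The set of feet is closed, so $E$ is measurable. For $p\in E$ the only outer unit normal at $x(p)$ is $u(p)$, so $(x(p),u(p))$ is a unit double normal.

For the first part, let $p\in E$ be a density point of $E$. Let $\kappa$ be a principal curvature at $x(p)$, with unit principal direction $\tau$. By density, there are points $q_j\in E\setminus\{p\}$ tending to $p$ such that, with $h_j=|x(q_j)-x(p)|$, we have $(x(q_j)-x(p))/h_j\to\tau$. Then $(u(q_j)-u(p))/h_j\to\kappa\tau$. Dividing~\eqref{e_repelsym} by $h_j^2$ and taking limits gives $\kappa\leq\kappa^2$. As $\kappa\geq 0$, we get $\kappa=0$ or $\kappa\geq 1$.

For the second part we may assume $m\geq 1$. If $p,q\in E$, then
$$\langle x(p)-x(q),u(p)\rangle=\frac{\phi(q)-\phi(p)-\langle\nabla\phi(p),q-p\rangle}{\sqrt{1+|\nabla\phi(p)|^2}}$$
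and $|u(p)-u(q)|\leq|\nabla\phi(p)-\nabla\phi(q)|$. So~\eqref{e_repel} shows that~\eqref{e_pl} holds on $E$, with $C=\frac12\sqrt{1+L^2}$.

Let $X_m$ be the set of feet admitting an $m$-dimensional disc as in the theorem. The feet admitting such a disc of radius $1/j$ form a closed set, so $X_m$ is Borel. Suppose, for a contradiction, that
$$\{p\in E:\dim\ker H(p)=m,\ x(p)\notin X_m\}$$
has positive measure. Apply Lemma~\ref{l_main} to a compact subset $A$ of positive measure, and let $p\in A$ be the point it provides. The set
$$J=\{x':(x',u(p))\text{ is a unit double normal}\}$$
is convex, and it contains $x(q)$ for every $q\in A$ with $\nabla\phi(q)=\nabla\phi(p)$. All these points $x(q)$ lie in the tangent hyperplane at $x(p)$, which projects affinely and bijectively onto $\RR^n$. Hence $J$ contains an $m$-dimensional disc centred at $x(p)$. So $x(p)\in X_m$, a contradiction.
\end{proof}

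\begin{proof}[Proof of Lemma~\ref{l_main}]
We may replace $A$ by any compact subset of positive measure. Put $k=n-m$. A positive semidefinite matrix of rank $k$ has an invertible principal $k\times k$ submatrix. After shrinking $A$ and permuting the coordinates, we may therefore assume that the top left $k\times k$ block of $H(p)$ is invertible for all $p\in A$. Write points as $p=(a,b)\in\RR^k\times\RR^m$, and define
$$\Phi:A\to\RR^k\times\RR^m,\qquad \Phi(a,b)=(\nabla_a\phi(a,b),\,b).$$
(If $k=0$, this is the identity map.)

\medskip
\textbf{Claim 1.} The compact set $\Phi(A)$ has positive measure.

\textbf{Proof of Claim 1.} The map $\Phi$ is continuous. At each $p\in A$ it has a first-order expansion whose linear part is block triangular and invertible. So $A$ is the union of the closed sets
$$A_j=\{p\in A:|\Phi(q)-\Phi(p)|\geq|q-p|/j\text{ for all }q\in A\text{ with }|q-p|<1/j\}.$$
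Some $A_j$ has a compact subset $A'$ of positive measure and of diameter less than $1/j$. On $A'$ the map $\Phi$ is injective and has a Lipschitz inverse. Thus $\Phi(A')$ cannot be null. \qed

\medskip
By Fubini's theorem there is some $\xi\in\RR^k$ such that the compact set
$$Y=\{b\in\RR^m:(\xi,b)\in\Phi(A)\}$$
has positive $m$-dimensional measure. For each $b\in Y$ choose a point $q_b\in A$ with $\Phi(q_b)=(\xi,b)$. Let $b_0\in Y$ be a density point of $Y$. We will show that $p=q_{b_0}$ has the required property.

Translating, and subtracting from $\phi$ its tangent affine function at $p$, we may assume that $p=0$, $\phi(0)=0$ and $\nabla\phi(0)=0$. Neither operation affects~\eqref{e_pl}. We now have $\phi\geq0$, and $\nabla_a\phi(q_b)=0$ for all $b\in Y$.

The space $V=\ker H(0)$ has dimension $m$ and meets $\RR^k\times\{0\}$ only in $0$. So there is a linear isomorphism $v:\RR^m\to V$ such that the last $m$ coordinates of $v(b)$ are given by $b$. On the projection of $\Omega$ to $\RR^m$, define
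$$f(b)=\inf\{\phi(a,b):(a,b)\in\Omega\}.$$
This is a non-negative convex function, and
\begin{equation}\label{e_flat}
f(b)\leq\phi(v(b))=o(|b|^2)\qquad\text{as }b\to0.
\end{equation}

Let $b\in Y$, and write $q_b=(a,b)$. As $\phi$ is convex and $\nabla_a\phi(q_b)=0$, we have $f(b)=\phi(q_b)$. Since $f\leq\phi(a,\cdot)$ with equality at $b$, every subgradient of $f$ at $b$ equals $\nabla_b\phi(q_b)$. Hence $f$ is differentiable at $b$, and $|\nabla f(b)|=|\nabla\phi(q_b)|$. Now~\eqref{e_pl}, applied to the points $0$ and $q_b$, gives
\begin{equation}\label{e_plf}
f(b)\leq C|\nabla f(b)|^2\qquad\text{for all }b\in Y.
\end{equation}

\medskip
\textbf{Claim 2.} The set $Y^+=\{b\in Y:f(b)>0\}$ has density $0$ at the origin.

\textbf{Proof of Claim 2.} Put $g=\sqrt f$. By~\eqref{e_plf}, we have $|\nabla g|\geq 1/(2\sqrt C)$ on $Y^+$. Let $Q_\rho=[-\rho,\rho]^m$, with $\rho$ small. Along any segment in $Q_\rho$ the function $f$ is convex, so $g$ is first non-increasing and then non-decreasing. Its total variation on the segment is therefore at most $2\max_{Q_\rho}g$. Integrating over the segments parallel to each coordinate axis, and writing $|\cdot|$ for Lebesgue measure, we obtain
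$$\frac{|Y^+\cap Q_\rho|}{2\sqrt C}\leq\sum_{i=1}^m\int_{Y^+\cap Q_\rho}|\partial_i g|\leq 2m(2\rho)^{m-1}\max_{Q_\rho}g.$$
By~\eqref{e_flat}, the right-hand side is $o(\rho^m)$. \qed

\medskip
It follows that $Y^0=Y\setminus Y^+$ has density $1$ at the origin. So $Y^0$ is not contained in any closed half-space with the origin on its boundary, and hence $0$ is an interior point of $\conv Y^0$.

If $b\in Y^0$, then $\phi(q_b)=0$. So $q_b$ minimises $\phi$, and $\nabla\phi(q_b)=0$. Moreover, $\phi$ vanishes on the segment from $0$ to $q_b$, which gives $\langle H(0)q_b,q_b\rangle=0$. Thus $q_b\in V$, that is, $q_b=v(b)$. We conclude that $\conv\{q\in A:\nabla\phi(q)=0\}$ contains $v(\conv Y^0)$, which is a neighbourhood of $0$ in $V$.
\end{proof}

\section{From curvature to constant width}\label{s_width}

In this section we prove Theorem~\ref{t_quant}. By scaling, we may assume throughout that $K$ is a reduced body with $\Delta(K)=1$.

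Informally, the argument is as follows. If all principal curvatures are at least $1$, then Blaschke's rolling theorem (see~\cite[Section~3.2]{schneider}) places $K$ inside the unit ball which is tangent to it at any given boundary point. When this point is one end of a unit double normal, the centre of the ball is the other end. So no point of $K$ is at distance more than $1$ from a foot, and $K$ has diameter $1$. We need a version of the rolling theorem which requires no smoothness and allows an exceptional set.

Call a point of $\partial K$ \emph{round} if the boundary is twice differentiable there and all its principal curvatures are at least $1$. An extreme point is not the centre of a disc of positive dimension in $K$. So Lemma~\ref{l_extreme} and Theorem~\ref{t_curv} show that almost every extreme point is round. The extreme points form a Borel set, so we can fix a Borel set $N\subseteq\partial K$ with $\mu(N)=\sigma(K)$ such that all points of $\partial K\setminus N$ are round.

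For $z\in K$, let $t(z)$ be the distance from $z$ to $\partial K$. The function $t$ is concave and $1$-Lipschitz. Its maximum $r$ is the inradius of $K$, and $r\leq 1/2$. If $t$ is differentiable at $z\in\inter K$, then $|\nabla t(z)|=1$, and the nearest boundary point to $z$ is $\pi(z)=z-t(z)\nabla t(z)$. Let $M$ be the Borel set of points $z\in\inter K$ such that either $t$ is not differentiable at $z$, or $\pi(z)\in N$.

Theorem~\ref{t_quant} will follow from the next two lemmas. The first says that $M$ is small when $\sigma(K)$ is, and the second says that the rolling theorem can only fail along segments which spend a long time in $M$.

\begin{lemma}\label{l_volume}
We have $\vol(M)\leq r\,\sigma(K)$.
\end{lemma}

\begin{lemma}\label{l_rolling}
Let $u$ be an outer unit normal of $K$ at $x\in\partial K$, and let $z\in\inter K$. If $\beta$ denotes the one-dimensional measure of $[x,z]\cap M$, then
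$$|z-(x-u)|^2\leq 1+2\beta|z-x|.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t_quant}]
We may assume that $D>1$. Choose $a,b\in K$ with $|a-b|=D$. The point $a$ is extreme, so by Lemma~\ref{l_extreme} it is a foot. Let $x$ be the other end of its unit double normal. Then $u=x-a$ is an outer unit normal at $x$, and $x-u=a$.

Put $\delta=(D-1)/(2D)$ and $Z=b+\delta(\inter K-b)$, so that $Z\subseteq\inter K$. If $z\in Z$, then $|z-b|\leq\delta D$ and hence $|z-a|\geq(D+1)/2$. Therefore
$$|z-a|^2-1\geq\frac{(D-1)(D+3)}4\geq\frac{D(D-1)}4.$$
As $|z-x|\leq D$, Lemma~\ref{l_rolling} shows that $[x,z]\cap M$ has measure at least $\beta_0=(D-1)/8$.

Let $\Theta$ be the set of unit vectors $\theta$ such that the ray from $x$ in direction $\theta$ meets $Z$. We use polar coordinates centred at $x$. A subset of $[0,\infty)$ of measure at least $\beta_0$ has $s^{d-1}\,ds$-measure at least $\beta_0^d/d$. Hence
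$$\vol(M)\geq\mu(\Theta)\frac{\beta_0^d}d,\qquad\text{while}\qquad\vol(Z)\leq\mu(\Theta)\frac{D^d}d.$$
It follows that
$$\vol(M)\geq\left(\frac{\beta_0}D\right)^d\delta^d\vol(K)=\left(\frac{D-1}{4D}\right)^{2d}\vol(K).$$
Finally, every supporting hyperplane of $K$ is at distance at least $r$ from the centre of an inscribed ball of radius $r$. Decomposing $K$ into cones with this apex gives $\vol(K)\geq r\mu(\partial K)/d$. Together with Lemma~\ref{l_volume}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_heil}]
A strictly convex body has $\sigma(K)=0$, so Theorem~\ref{t_quant} gives $D=\Delta$. Every width of $K$ lies between $\Delta$ and $D$, so all widths are equal.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{l_volume}]
The concave function $t$ is differentiable almost everywhere. So it is enough to bound the volume of the set $M'$ of points of $M$ at which $t$ is differentiable.

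Fix $s\in(0,r]$, and consider the compact convex set $K_s=\{z\in K:t(z)\geq s\}$. Let $z\in M'$ with $t(z)=s$. The point $\pi(z)\in N$ is at distance $s$ from $z$, and at distance at least $s$ from every point of $K_s$. Hence $z$ is the nearest point of $K_s$ to $\pi(z)$. The nearest-point map onto a closed convex set is $1$-Lipschitz, so
$$\mu(M'\cap\{t=s\})\leq\mu(N)=\sigma(K).$$
Since $|\nabla t|=1$ on $M'$, the coarea formula gives $\vol(M')=\int_0^r\mu(M'\cap\{t=s\})\,ds\leq r\,\sigma(K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_rolling}]
Define $F=\frac12(1-t)^2$ on $K$. As $1-t$ is convex and takes values in $[1/2,1]$, the function $F$ is convex and $F\leq1/2$. Put $\ell=|z-x|$ and $\theta=(z-x)/\ell$, and consider the continuous convex function
$$f(s)=F(x+s\theta),\qquad 0\leq s\leq\ell.$$

\medskip
\textbf{Claim.} If $f$ is twice differentiable at $s\in(0,\ell)$ and $y=x+s\theta$ is not in $M$, then $f''(s)\geq1$.

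\textbf{Proof of Claim.} The point $y$ is in $\inter K$, and $\pi(y)$ is round. Let $\nu$ be the outer unit normal at $\pi(y)$, so that $y=\pi(y)-t(y)\nu$. Fix $R>1$ and put $c=\pi(y)-R\nu$. All principal curvatures at $\pi(y)$ are greater than $1/R$. So, in some neighbourhood of $\pi(y)$, the body $K$ is contained in the closed ball with centre $c$ and radius $R$.

If $y'$ is close to $y$, then $c+R(y'-c)/|y'-c|$ is a point of the bounding sphere which is close to $\pi(y)$. It is therefore not in $\inter K$, and so $t(y')\leq R-|y'-c|$. Equality holds for $y'=y$. Consequently,
$$F(y')\geq\tfrac12\bigl(|y'-c|-R+1\bigr)^2$$
for $y'$ near $y$, with equality at $y$. At $y$, the Hessian of the right-hand side has eigenvalue $1$ in the direction $\nu$, and eigenvalue $(1-t(y))/(R-t(y))$ on $\nu^\perp$. Thus $f''(s)\geq(1-t(y))/(R-t(y))$. Letting $R\to1$ proves the claim. \qed

\medskip
Comparing $\partial K$ with the supporting hyperplane at $x$ gives $t(x+s\theta)\leq-s\langle\theta,u\rangle$. Hence
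$$f(s)\geq\tfrac12-t(x+s\theta)\geq\tfrac12+s\langle\theta,u\rangle.$$
As $f(0)=1/2$, the right derivative of $f$ satisfies $f'_+(0)\geq\langle\theta,u\rangle$. The function $f'_+$ is non-decreasing, so its increase over an interval is at least the integral of its derivative. By the claim,
$$f'_+(s)\geq\langle\theta,u\rangle+s-\beta\qquad\text{for }0\leq s<\ell.$$
Integrating, we get
$$\tfrac12\geq f(\ell)\geq\tfrac12+\ell\langle\theta,u\rangle+\tfrac12\ell^2-\beta\ell=\tfrac12|z-x+u|^2-\beta\ell,$$
which is the required inequality.
\end{proof}

\section{Counterexample for general norms}\label{s_norm}

In this section we prove Theorem~\ref{t_norm}. Consider a norm on $\RR^d$ with unit ball $B$. The width of a convex body $K$ in the direction $u\neq0$ is the distance, in this norm, between the two supporting hyperplanes of $K$ orthogonal to $u$. It is equal to
$$\frac{\max_{z\in K-K}\langle z,u\rangle}{\max_{z\in B}\langle z,u\rangle}.$$
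In particular, the minimal width is the largest $\lambda$ such that $\lambda B\subseteq K-K$. Reduced bodies are defined as before.

We will choose the body first and the norm afterwards. Our body has a ridge at the top and another one, running in a different direction, at the bottom. A point of a ridge has many normals, so the nearly vertical chords of $K$ are not needed to make $K$ minimal. We can therefore cut two small caps off $K-K$ and use what is left as the unit ball.

\begin{proof}[Proof of Theorem~\ref{t_norm}]
Let $e_1,\dots,e_d$ be the standard basis. Define four functions by
$$g_1^\pm(x)=|x|^2\pm x_1+x_d,\qquad g_2^\pm(x)=|x|^2\pm x_2-x_d,$$
and let $K$ be the set on which all four are at most $1$. This is an intersection of four Euclidean balls with $0$ in its interior, so it is a strictly convex body. Let $\tau>0$ satisfy $\tau^2+\tau=1$. Every $x\in K$ has $|x|^2+|x_d|\leq1$. So $|x_d|\leq\tau$ on $K$, with equality exactly at the two points $\pm\tau e_d$.

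Let $W$ be the set of pairs $(x,y)\in K\times K$ such that, for one of our four functions $g$, we have $g(x)=1$ and $y$ minimises $\langle\cdot,\nabla g(x)\rangle$ on $K$. The set $W$ is compact, and each $x\in\partial K$ is the first entry of some pair in $W$.

\medskip
\textbf{Claim.} For all $(x,y)\in W$ we have $|x_d-y_d|<2\tau$.

\textbf{Proof of Claim.} Otherwise $x=\pm\tau e_d$ and $y=-x$. Suppose that $x=\tau e_d$; the other case is symmetric. Only $g_1^+$ and $g_1^-$ take the value $1$ at $x$, so $\nabla g(x)=(2\tau+1)e_d\pm e_1$. Only $g_2^+$ and $g_2^-$ take the value $1$ at $y$, so the normal cone of $K$ at $y$ is generated by the two vectors $-(2\tau+1)e_d\pm e_2$. Since $d\geq3$, this cone is orthogonal to $e_1$. So it does not contain $-\nabla g(x)$, contradicting the choice of $y$. \qed

\medskip
By compactness, there is some $c\in(0,2\tau)$ such that $|x_d-y_d|\leq c$ for all $(x,y)\in W$. We take the norm whose unit ball is the symmetric convex body
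$$B=\{z\in K-K:|z_d|\leq c\}.$$
As $B\subseteq K-K$, all widths of $K$ are at least $1$.

Let $(x,y)\in W$, and let $u=\nabla g(x)$ be the corresponding outer normal at $x$. Then $x-y$ lies in $B$ and maximises $\langle\cdot,u\rangle$ on $K-K$. So the width in direction $u$ is $1$, and the minimal width of $K$ is $1$. The width in direction $e_d$ is at least $2\tau/c>1$. Hence $K$ does not have constant width.

Finally, let $K'\subsetneq K$ be a convex body. It misses some $x\in\partial K$. Take $y$ and $u$ for this $x$ as above. By strict convexity, $x$ is the only maximiser of $\langle\cdot,u\rangle$ on $K$. So the width of $K'$ in direction $u$ is less than that of $K$, which is $1$. Thus $K$ is reduced.
\end{proof}

\section{Concluding remarks}\label{s_concl}

Theorem~\ref{t_quant} shows that if a reduced body does not have constant width, then its non-extreme boundary points have positive area. Our proof gives no topological information about this set. In the plane it is automatically open in the boundary, but in higher dimensions a union of segments can have positive area and still be nowhere dense.

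\begin{question}
Let $d\geq3$, and suppose that the extreme points of a reduced body $K\subseteq\RR^d$ are dense in $\partial K$. Must $K$ have constant width?
\end{question}

We have made no attempt to optimise the bound in Theorem~\ref{t_quant}, and we do not know the best possible exponent in place of $2d$.

The norm in Theorem~\ref{t_norm} was built from the body $K$, and we do not know how common such norms are. It would be interesting to decide whether the conclusion of Theorem~\ref{t_heil} singles out Euclidean spaces among smooth ones.

\begin{question}
Let $d\geq3$, and consider a norm on $\RR^d$ whose unit sphere is smooth and positively curved. If every strictly convex reduced body has constant width with respect to this norm, must the unit ball be an ellipsoid?
\end{question}

\end{document}
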